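\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}

\title[Monge--Amp\`ere equations on polytopes]{Exact boundary asymptotics for Monge--Amp\`ere equations on convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On a convex polytope, the solution of $\det(-D^2u)=u^q$ with zero boundary values can have infinite slope at a face. Earlier work gives growth estimates and criteria for this to happen. We determine the exact leading term, with an error bound, at every face of infinite slope, in every dimension $n$ and for every $q<n$. It is built from the hyperbolic affine sphere of the cone transverse to the face and from a Monge--Amp\`ere equation on the face. In the critical dimension a power of a logarithm appears, and its coefficient is given by the Monge--Amp\`ere eigenvalue of the face. At the remaining faces, we show that the leading term is not determined by the face and its cone.
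\end{abstract}
\maketitle

\section{Introduction}
One of the basic boundary value problems for the Monge--Amp\`ere operator is
\begin{equation}\label{MA}
\begin{aligned}
&\det(-D^2u)=u^q\quad\text{in }\Omega,\\
&u=0\quad\text{on }\partial\Omega,
\end{aligned}
\end{equation}
where $\Omega\subset\R^n$ is a bounded convex domain, $n\geq2$, $q<n$, and $u$ is positive and concave. There is exactly one solution, and it is smooth in $\Omega$ (Lemma \ref{existence}). For $q=0$ this is the classical Monge--Amp\`ere equation, which on planar polygons also governs surface tensions of dimer models \cite{KOS}. For $q=-n-2$ it is the equation of hyperbolic affine spheres \cite{Cal,LN,CY}.

When $\Omega$ is smooth and uniformly convex, the boundary behavior of $u$ is well understood; see \cite{CNS} for $q=0$, \cite{LS} for $q>0$, and \cite{LM} for singular right-hand sides. Flat parts of the boundary change the behavior, and the basic estimate in this case is the following.

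\begin{theorem}[\cite{Ca90} for $q=0$, \cite{Le22} for $q<0$]\label{previous}
Let $q\leq0$ and $q<n-2$. Then the solution of \eqref{MA} satisfies
\[
u(x)\leq C\operatorname{dist}(x,\partial\Omega)^{\frac{2}{n-q}}.
\]
\end{theorem}

Le \cite{Le23} proved lower bounds near flat pieces of dimension $n-1$ which show that this exponent is optimal, and he identified $q>n-2$ as the range of global Lipschitz regularity \cite{Le25}. More recently, Gu \cite{Gu} obtained sharp boundary estimates for degenerate equations, including estimates at flat boundaries. Nie \cite{Nie} studied when the slope is finite at a flat piece of arbitrary dimension.

These results concern the size of $u$. They leave open the problem of finding its leading term: is there a profile whose quotient with $u$ tends to $1$ at a given face, and what is it? To our knowledge, the answer was available only in two special situations. For $n=2$ and $q=0$, the solution can be represented by complex analysis \cite{KOS,ADPZ}. For $q=-n-2$, the equation is projectively invariant, and nontangential limits can be deduced from Calabi's product formula \cite{Cal} and continuous dependence on the domain \cite{BH}. In this paper we solve the problem for all polytopes, all $n$ and all $q<n$.

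\subsection{Main Results}
Let $\Omega$ be a bounded open convex polytope. Let $F$ be the relative interior of a face of dimension $d$, where $0\leq d\leq n-1$, and put $k=n-d$. We choose orthonormal coordinates $x=(y,z)\in\R^d\times\R^k$ with $0\in F\subset\{z=0\}$, and regard $F$ as a domain in $\R^d$. Near each point of $F$, the polytope coincides with $\R^d\times K$, where $K\subset\R^k$ is a \emph{proper cone}, that is, an open convex cone containing no line.

Let $W$ be the positive function on $K$, with $-\log W$ convex, which solves
\begin{equation}\label{Wdef}
\det D^2(-k\log W)=W^{-2k}\quad\text{in }K,\qquad W=0\quad\text{on }\partial K
\end{equation}
(see Lemma \ref{canonical}). It is homogeneous of degree one, and its level sets are the hyperbolic affine spheres asymptotic to $\partial K$. For the orthant, $W=(z_1\cdots z_k)^{1/k}$. The behavior of $u$ at $F$ depends on the number
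\[
\alpha=\frac{2k}{n-q}.
\]
Our first result covers the faces with $\alpha<1$.

\begin{theorem}\label{sub}
Assume $\alpha<1$. Let $v$ be the positive concave solution of
\begin{equation}\label{face}
\det(-D^2v)=v^{k+q}\quad\text{in }F,\qquad v=0\quad\text{on }\partial F,
\end{equation}
with $v=1$ if $d=0$, and set
\begin{equation}\label{Phi}
\Phi(y,z)=A\,W(z)^{\alpha}v(y)^{1-\alpha},\qquad A^{n-q}=\frac{(k/\alpha)^k}{(1-\alpha)^{d+1}}.
\end{equation}
There is $\sigma=\sigma(n,k,q)>0$ such that, for every compact $S\subset F$,
\[
\left|\frac{u(y,z)}{\Phi(y,z)}-1\right|\leq C|z|^{\sigma}
\]
for all $y\in S$ and all sufficiently small $z\in K$.
\end{theorem}

The condition $\alpha<1$ means that $k+q<d$. When $\alpha=1$, the equation on the face becomes the eigenvalue problem
\begin{equation}\label{eigen}
\det(-D^2v)=\lambda(F)\,v^{d}\quad\text{in }F,\qquad v=0\quad\text{on }\partial F.
\end{equation}
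If $d=0$, we put $v=1$ and $\lambda(F)=1$.

\begin{theorem}\label{crit}
Assume $\alpha=1$, and set
\begin{equation}\label{Acrit}
\gamma=\frac{d+1}{2k},\qquad A=\sqrt{k}\,\gamma^{-\gamma}\lambda(F)^{-\frac1{2k}}.
\end{equation}
For every compact $S\subset F$,
\[
\left|\frac{u(y,z)}{A\,W(z)\,(\log\frac1{|z|})^{\gamma}}-1\right|\leq C\,\frac{\log\log\frac1{|z|}}{\log\frac1{|z|}}
\]
for all $y\in S$ and all sufficiently small $z\in K$.
\end{theorem}

Both estimates hold uniformly up to $\partial K$, where the numerator and the denominator vanish. In particular, they remain valid when $F$ is approached tangentially to a larger face. The third result shows that no formula of this kind exists at the other faces.

\begin{theorem}\label{super}
Assume $\alpha>1$. Then $u\leq CW$ in $\Omega$. For $y\in F$ and $z\in K$, the limit
\[
T(z)=\lim_{\epsilon\to0^+}\frac{u(y,\epsilon z)}{\epsilon}
\]
is positive, finite and independent of $y$. The function $T$ is not determined by $F$ and $K$.
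\end{theorem}

The order of growth at facets and the distinction between finite and infinite slope are the subject of the works cited above, and we do not claim them as new. Our contribution is the exact profiles and the uniform estimates for the quotients. We do not claim that the error terms are optimal.

\begin{remark}
For $q=0$, the three cases are $d>n/2$, $d=n/2$ and $d<n/2$, and the critical power is $\gamma=\frac12+\frac1n$. The same threshold appears in Caffarelli's bound on the dimension of interior degeneracies \cite{Ca93}. For example, at the facet $x_3=0$ of the cube $(0,1)^3$,
\[
u\sim\Big(\frac{81}{2}\,v(x_1,x_2)\,x_3^2\Big)^{1/3},\qquad\det(-D^2v)=v\ \text{ in }(0,1)^2.
\]
At the face $x_3=x_4=0$ of $(0,1)^4$, with $z=(x_3,x_4)$,
\[
u\sim\frac{4}{\big(27\,\lambda((0,1)^2)\big)^{1/4}}\,\sqrt{x_3x_4}\,\Big(\log\frac1{|z|}\Big)^{3/4}.
\]
\end{remark}

\subsection{The Key Method: Barriers for the Quotient}
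Since $q<n$, multiplying a solution by a constant larger than one gives a strict supersolution, and multiplying it by a constant smaller than one gives a strict subsolution. This pushes the quotient $u/\Phi$ toward $1$ at every scale. The same effect was used by Huang and Zhang \cite{HZ} to prove a boundary Harnack principle with limit $1$ for $\Delta u=-u^{-s}$ in a quadrant, by a weighted De Giorgi iteration. Here we work with barriers of the form
\begin{equation}\label{ansatz}
\psi(y,z)=W(z)^{\theta}\,v(y)^{1-\theta}\,h\Big(\log\frac{L\,v(y)}{\ell(z)}\Big),
\end{equation}
where $\ell$ is a linear function that is positive on $K$.

For constant $h$, separated solutions of this type are classical; compare \cite{Cal} and the Pogorelov-type examples in \cite{CaY}. Using $\ell$ in the argument of $h$, and not $W$, is what makes our estimates uniform up to $\partial K$. Although $W$ is not explicit, the determinant of $D^2\psi$ can be computed exactly. Apart from a power of $W$, the cone enters the formula through one scalar function, which lies in $[0,k-1]$ by a theorem of Hildebrand \cite{Hi} and Fox \cite{Fox}. The problem then reduces to differential inequalities for $h$.

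The same barriers give a Liouville theorem which characterizes $\Phi$.

\begin{theorem}[Liouville theorem]\label{liouville}
Let $F\subset\R^d$ be a bounded convex domain, or a point if $d=0$, and let $K\subset\R^k$ be a proper cone. Problem \eqref{MA} in $F\times K$ has a positive concave solution of class $C^2(F\times K)\cap C(\overline{F\times K})$ if and only if $\alpha<1$. In that case $\Phi$ is the smallest solution, and it is the only one with $\sup_{|z|\leq R}u=o(R)$ as $R\to\infty$.
\end{theorem}

\subsection{Notations}
The following conventions are used in the rest of the paper.
\begin{itemize}
\item $\ell$: a fixed linear function on $\R^k$ with $\ell(z)\geq|z|$ on $K$. By homogeneity, $W\leq C\ell$.
\item $K_\delta$, $\Omega_\delta$: the sets $K\cap\{\ell<\delta\}$ and $\Omega\cap\{\ell<\delta\}$.
\item $\tau$: the function $\log(Lv(y)/\ell(z))$, where $L>0$ is a parameter.
\item $U_L$: the bounded open set $\{(y,z)\in F\times K:\tau>0\}$.
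\item $\cR[\psi]$: the quotient $\psi^{-q}\det(-D^2\psi)$.
\item $\psi^{(t)}$: the dilation $t^{\frac{2d}{n-q}}\psi(y/t,z)$, for $t>0$. It satisfies $\cR[\psi^{(t)}](y,z)=\cR[\psi](y/t,z)$.
\item Hessians are regarded as quadratic forms, and products of linear forms are pointwise products. A $0\times0$ determinant equals $1$.
\item $C$, $c$: positive constants that may depend on $n,q,\Omega,F,\ell,S$, but not on the point or on the parameters $\delta$ and $L$.
\end{itemize}

\subsection{Organization of the Paper}
Section \ref{barriers} contains a comparison principle, the determinant formula for \eqref{ansatz}, and the construction of the barriers. Section \ref{proofs} applies them to prove Theorems \ref{sub}--\ref{liouville}. Appendix \ref{known} states the published results on which the proofs rely. Appendix \ref{general} extends the asymptotics to local solutions and to convex domains that are not polytopes.

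\section{Barriers for the Quotient}\label{barriers}
In this section, $F\ni0$ is any bounded convex domain in $\R^d$, and $K$ is any proper cone in $\R^k$.

\subsection{A Comparison Principle}
As in \cite{Le23}, the barriers on one side are not required to be concave.

\begin{definition}
A positive $C^2$ function $\psi$ is a \emph{subsolution} if $\cR[\psi]\leq1$ at every point where $-D^2\psi>0$. It is a \emph{supersolution} if $-D^2\psi>0$ and $\cR[\psi]\geq1$ everywhere.
\end{definition}

A positive concave $C^2$ solution has both properties, and both are preserved by $\psi\mapsto\psi^{(t)}$. Comparison principles in the range $q<n$ are well known (see \cite{Tso,Le25}). We prove the form that we need.

\begin{lemma}[Comparison]\label{comparison}
Let $\psi_1$ be a subsolution and $\psi_2$ a supersolution in a bounded open set $U$, both continuous on $\overline U$. Let $0<\nu<\min\{1,1-\frac qn\}$, and let $l$ be an affine function which is either zero or positive in $U$. If
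\[
\psi_1^\nu\leq\psi_2^\nu+l^\nu
\]
on $\partial U$, then the same holds in $U$. In particular, $\psi_1\leq\psi_2$ on $\partial U$ implies $\psi_1\leq\psi_2$ in $U$.
\end{lemma}
\begin{proof}
Suppose that $\psi_1^\nu-\psi_2^\nu-l^\nu$ has a maximum $\epsilon>0$ at $x_0\in U$. The function $G(r,r')=(r^\nu+r'^\nu+\epsilon)^{1/\nu}$ is concave for $r,r'\geq0$, because $\nu<1$. We have $\psi_1\leq G(\psi_2,l)$, with equality at $x_0$. Put $t=\psi_1(x_0)/\psi_2(x_0)>1$. At $x_0$,
\[
-D^2\psi_1\geq-D^2\big[G(\psi_2,l)\big]\geq\partial_rG\cdot(-D^2\psi_2)=t^{1-\nu}(-D^2\psi_2)>0.
\]
Taking determinants gives $\psi_1^q\geq t^{n(1-\nu)}\psi_2^q$, that is, $t^q\geq t^{n(1-\nu)}$. This is impossible, since $q<n(1-\nu)$.
\end{proof}

\subsection{The Determinant Formula}
\begin{lemma}\label{formula}
Let $0<\theta\leq1$. Let $v(y)$ and $h(\tau)$ be positive $C^2$ functions with $-D^2v>0$, and let $\psi=W^\theta v^{1-\theta}h(\tau)$. Put $p_1=h'/h$, $p_2=h''/h$, and
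\begin{align*}
\kappa&=1-\theta+p_1,& E&=\theta(1-\theta)+(2\theta-1)p_1-p_2,\\
Z&=-p_1-p_2,& N&=(1-\theta)p_1+p_2.
\end{align*}
There is a function $\rho:K\to[0,k-1]$, depending only on $K$ and $\ell$, such that
\begin{equation}\label{det}
\det(-D^2\psi)=\frac{\theta^{k-1}}{k^k}\,\frac{\psi^n}{W^{2k}}\,\frac{\det(-D^2v)}{v^d}\,\kappa^dJ,
\end{equation}
where
\[
J=E+\frac{\rho}{\theta}\,(EZ-N^2).
\]
If $-D^2\psi>0$ at a point, then $E>0$ there. If $\kappa$, $J$ and $\theta+\rho Z$ are positive at a point, then $-D^2\psi>0$ there.
\end{lemma}
\begin{proof}
Fix a point $(y,z)$. Consider the linear forms
\[
a=\frac{dW}{W},\qquad\omega=\frac{dv}{v}-a,\qquad\zeta=\frac{d\ell}{\ell}-a,
\]
and the quadratic forms $P=-D^2W/W$ and $Q=-D^2v/v$. For $\psi_0=W^\theta v^{1-\theta}$ we have
\[
\frac{d\psi_0}{\psi_0}=a+(1-\theta)\omega,\qquad-\frac{D^2\psi_0}{\psi_0}=\theta P+(1-\theta)Q+\theta(1-\theta)\omega^2.
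\]
Moreover $d\tau=\omega-\zeta$, and
\[
D^2\tau=-Q-(a+\omega)^2+(a+\zeta)^2=-Q-(\omega-\zeta)(2a+\omega+\zeta).
\]
We insert these expressions into
\[
-\frac{D^2\psi}{\psi}=-\frac{D^2\psi_0}{\psi_0}-p_1\Big(2\,\frac{d\psi_0}{\psi_0}\,d\tau+D^2\tau\Big)-p_2\,(d\tau)^2.
\]
The terms containing $a$ cancel, and we are left with
\begin{equation}\label{hessian}
-\frac{D^2\psi}{\psi}=\theta P+\kappa Q+E\omega^2+2N\omega\zeta+Z\zeta^2.
\end{equation}

Next we choose a convenient basis. The form $P+a^2=D^2(-\log W)$ is positive definite on $\R^k$, with determinant $k^{-k}W^{-2k}$ by \eqref{Wdef}. By homogeneity, the vector $z$ lies in the kernel of $P$, and $a(z)=1$, $\zeta(z)=0$. Hence $P$ is nonnegative of rank $k-1$, and there are linear forms $\xi_1,\dots,\xi_{k-1}$ on $\R^k$ and a number $\rho\geq0$ with
\[
P=\xi_1^2+\dots+\xi_{k-1}^2,\qquad\zeta=\sqrt\rho\,\xi_1.
\]
If $k=1$, then $P=0$ and $\zeta=0$, and we take $\rho=0$. Inequality \eqref{dikin} says that $(a+\zeta)^2\leq k(P+a^2)$. Since $a,\xi_1,\dots,\xi_{k-1}$ are independent, this means $1+\rho\leq k$.

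Write $Q=\eta_1^2+\dots+\eta_d^2$ with linear forms $\eta_j$ on $\R^d$. The basis $(\eta,\xi,a)$ of linear forms on $\R^n$ has squared determinant $k^{-k}W^{-2k}\det Q$. So does $(\eta,\xi,\omega)$, because $\omega+a$ is a combination of the $\eta_j$. In the latter basis, the matrix of \eqref{hessian} has $d$ diagonal entries $\kappa$, then $k-2$ diagonal entries $\theta$, and the block
\[
\begin{pmatrix}\theta+\rho Z&\sqrt\rho\,N\\ \sqrt\rho\,N&E\end{pmatrix}
\]
in the variables $(\xi_1,\omega)$. This block has determinant $\theta J$. If $k=1$, the matrix consists of the entries $\kappa$ and the single entry $E=J$. All the assertions follow.
\end{proof}

For $\theta=1$ we have $EZ-N^2=-p_1^2$, so that
\begin{equation}\label{theta1}
\kappa=p_1,\qquad J=p_1-p_2-\rho p_1^2.
\end{equation}

\subsection{Barriers in the Case $\alpha<1$}
\begin{proposition}\label{powerbarrier}
Assume $\alpha<1$. Then $\Phi$ is a concave solution of \eqref{MA} in $F\times K$. Moreover, there are $j\geq1$ and $s\in(0,1-\alpha)$, depending only on $n,k,q$, such that for every $L>0$:
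\begin{itemize}
\item $\psi_-=\Phi\,(1-e^{-s\tau})^j$ is a subsolution in $U_L$, and it vanishes continuously on $\partial U_L$;
\item $\psi_+=\Phi\,(1+e^{-s\tau})$ is a supersolution in $F\times K$.
\end{itemize}
\end{proposition}
\begin{proof}
We apply Lemma \ref{formula} with $\theta=\alpha$. Note that $\alpha(n-q)=2k$ and $(1-\alpha)(n-q)=d-k-q$. Thus the powers of $W$ and $v$ cancel by \eqref{face}, and the choice of $A$ gives
\begin{equation}\label{Rpower}
\cR[\Phi\,h(\tau)]=h^{n-q}\Big(\frac{\kappa}{1-\alpha}\Big)^d\frac{J}{\alpha(1-\alpha)}.
\end{equation}
Taking $h=1$ proves the claim about $\Phi$. Now put $r=e^{-s\tau}$ and $j=\max\{1,\frac{d+1}{n-q}\}$, and assume $2js\leq\alpha(1-\alpha)$.

\textbf{The subsolution.} For $h=(1-r)^j$ with $0<r<1$,
\[
p_1=\frac{jsr}{1-r}>0,\qquad p_2=sp_1\,\frac{jr-1}{1-r}\geq-sp_1.
\]
Therefore $Z\leq0$, and
\[
\kappa\leq\frac{1-\alpha}{1-r},\qquad E\leq\alpha(1-\alpha)+2p_1\leq\frac{\alpha(1-\alpha)}{1-r}.
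\]
At a point where $-D^2\psi_->0$ we have $E>0$, and hence $J\leq E$. By \eqref{Rpower},
\[
\cR[\psi_-]\leq(1-r)^{j(n-q)-d-1}\leq1.
\]
At a point of $\partial U_L$, either $W=0$, or $z\in K$ and $\tau=0$. Since $0\leq\psi_-\leq CW^\alpha$, the function $\psi_-$ tends to zero in both cases.

\textbf{The supersolution.} For $h=1+r$, put $b=r/(1+r)\in(0,1)$. Then $p_1=-sb$ and $p_2=s^2b$. Because $0\leq\rho\leq k-1$, the three quantities
\[
\frac{\kappa}{1-\alpha},\qquad\frac{J}{\alpha(1-\alpha)},\qquad\frac{\alpha+\rho Z}{\alpha}
\]
are all $1+O(sb)$, with constants depending only on $n,k,q$. For small $s$ we get $-D^2\psi_+>0$. Also $h=(1-b)^{-1}\geq e^{b}$, so $\cR[\psi_+]\geq e^{(n-q-O(s))b}\geq1$ once $s$ is small enough.
\end{proof}

\subsection{Barriers in the Case $\alpha=1$}
Let $\phi_-$ and $\phi_+$ be the solutions, positive for $\tau>0$, of
\[
\phi_-'=\sqrt{\frac{\phi_-}{\phi_-+2}},\quad\phi_-(0)=0,\qquad\qquad\phi_+'=1+\frac{4k\gamma}{\phi_+},\quad\phi_+(0)=4k\gamma.
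\]
Thus $\tau=\int_0^{\phi_-}\sqrt{1+2/r}\,dr$, and $\phi_+\geq4k\gamma+\tau$. It follows that
\begin{equation}\label{phiasym}
\tau-C\log(2+\tau)\leq\phi_-(\tau)\leq\tau\leq\phi_+(\tau)\leq\tau+C\log(2+\tau).
\end{equation}

\begin{proposition}\label{logbarrier}
Assume $\alpha=1$, and let $v$ be a positive concave solution of \eqref{eigen}. For $L>0$ set
\[
\psi_\pm=A\,W\,\phi_\pm(\tau)^\gamma\quad\text{in }U_L,
\]
with $A$ and $\gamma$ as in \eqref{Acrit}. Then $\psi_-$ is a subsolution and $\psi_+$ is a supersolution. Both extend continuously to $\overline{U_L}$, and $\psi_-=0$ on $\partial U_L$.
\end{proposition}
\begin{proof}
We apply Lemma \ref{formula} with $\theta=1$ and $h=A\phi^\gamma$. Here
\[
p_1=\gamma\frac{\phi'}{\phi},\qquad p_2=p_1\Big(p_1-\frac{\phi'}{\phi}+\frac{\phi''}{\phi'}\Big).
\]
We have $n-q=2k$, $2k\gamma=d+1$ and $k^{-k}\lambda(F)A^{2k}\gamma^{d+1}=1$. Hence \eqref{det} and \eqref{theta1} give
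\begin{equation}\label{Rlog}
\cR[\psi]=(\phi')^{d+1}\,\frac{J}{p_1},\qquad\frac{J}{p_1}=1+\frac{\phi'}{\phi}-\frac{\phi''}{\phi'}-(1+\rho)p_1.
\end{equation}

\textbf{The subsolution.} For $\phi=\phi_-$ we have $0<\phi'<1$ and $\phi''>0$. Therefore
\[
\cR[\psi_-]\leq\phi'+\frac{(\phi')^2}{\phi}=\sqrt{1-\frac{2}{\phi+2}}+\frac1{\phi+2}\leq1.
\]

\textbf{The supersolution.} For $\phi=\phi_+$, put $b=2k\gamma/\phi\leq\frac12$. Then $\phi'=1+2b\leq2$, $\phi''<0$ and $0<kp_1\leq b$. Since $1+\rho\leq k$, we get $J/p_1\geq1-b>0$, and
\[
\cR[\psi_+]\geq(1+2b)(1-b)\geq1.
\]
Furthermore $p_2\leq p_1^2\leq p_1$, so $Z\geq-2p_1\geq-1/k$ and $1+\rho Z>0$. Thus $-D^2\psi_+>0$.

Finally, $W\leq C\ell$ and \eqref{phiasym} show that $\psi_\pm\to0$ uniformly as $z\to0$. At a point of $\partial U_L$ with $z\neq0$, the function $\tau$ is continuous, and either $W=0$ or $\tau=0$. This proves the last assertion.
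\end{proof}

\section{The Asymptotics at a Face}\label{proofs}
We return to the polytope $\Omega$. The facets containing $F$ impose the condition $z\in K$. Each of the other facets imposes a condition $f_i(y)+g_i(z)<1$ with $f_i,g_i$ linear, and $F=\{y:f_i(y)<1\text{ for all }i\}$. Choose $C_0>0$ such that $|g_i|\leq C_0\ell$ on $K$. Then for small $\delta$,
\begin{equation}\label{sandwich}
(1-C_0\delta)F\times K_\delta\ \subset\ \Omega_\delta\ \subset\ (1+C_0\delta)F\times K_\delta.
\end{equation}
Put $t_-=1-C_0\delta$ and $t_+=1+2C_0\delta$. We record four facts, valid for $\alpha\leq1$.

First, if $L=\delta/\max v$, then $U_L\subset F\times K_\delta$. By \eqref{sandwich}, the domain of $\psi_-^{(t_-)}$ lies in $\Omega$. This function vanishes on the boundary of its domain, so Lemma \ref{comparison} gives
\begin{equation}\label{lower}
u\geq\psi_-^{(t_-)}\quad\text{in that domain, for }L=\delta/\max v.
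\end{equation}

Second, $v$ is smooth and positive in $F$. Hence for small $\delta$,
\begin{equation}\label{vclose}
v(y/t_\pm)=v(y)\,(1+O(\delta))\geq c\qquad(y\in S).
\end{equation}
In particular, \eqref{lower} applies whenever $y\in S$ and $\ell(z)\leq c\delta$.

Third, concavity gives $v(\mu y)\geq(1-\mu)v(0)$ for $y\in\overline F$ and $0\leq\mu\leq1$. Together with \eqref{sandwich}, this yields
\begin{equation}\label{vlower}
v(y/t_+)\geq c\delta\quad\text{on }\overline{\Omega_\delta}.
\end{equation}

Fourth, we can fix $t_0$ so large that $y/t_0\in\frac12F$ on $\overline\Omega$. Then $v(y/t_0)\geq\frac12v(0)$ on $\overline\Omega$.

\subsection{Proof of Theorem \ref{sub}}
\begin{proof}
We use the barriers of Proposition \ref{powerbarrier}. By \eqref{lower} and \eqref{vclose},
\begin{equation}\label{sublower}
\frac u\Phi\geq1-C\delta-C(\ell/\delta)^s\qquad\text{for }y\in S,\ \ell\leq c\delta.
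\end{equation}

For the upper bound, we first compare $u$ with $\Phi^{(t_0)}$ in $\Omega$ and obtain $u\leq CW^\alpha$. Next we compare $u$ with $\psi_+^{(t_+)}$ in $\Omega_\delta$. By \eqref{vlower}, this barrier is continuous on $\overline{\Omega_\delta}$. Where $\ell=\delta$, since $s<1-\alpha$, it satisfies
\[
\psi_+^{(t_+)}\geq A\,W^\alpha\,v(y/t_+)^{1-\alpha-s}\,\delta^sL^{-s}\geq c\,\delta L^{-s}\,W^\alpha.
\]
We choose $L^s=c_1\delta$, with $c_1$ small and independent of $\delta$. Then the barrier is at least $u$ on this part of $\partial\Omega_\delta$. On the rest of $\partial\Omega_\delta$ we have $u=0$. Lemma \ref{comparison} and \eqref{vclose} give
\begin{equation}\label{subupper}
\frac u\Phi\leq(1+C\delta)\big(1+C\ell^s/\delta\big)\qquad\text{for }y\in S,\ \ell<\delta.
\end{equation}
Given a small $z\in K$, take $\delta=\ell(z)^{s/2}$ in \eqref{sublower} and \eqref{subupper}. Since $(\ell/\delta)^s\leq\ell^s/\delta=\delta$, the theorem follows with $\sigma=s/2$.
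\end{proof}

\subsection{Proof of Theorem \ref{crit}}
\begin{proof}
We use the barriers of Proposition \ref{logbarrier}. For a fixed large $L$, the domain of $\psi_+^{(t_0)}$ contains $\Omega$. Lemma \ref{comparison} and \eqref{phiasym} then give
\begin{equation}\label{roughlog}
u\leq CW\Big(\log\frac1\ell\Big)^\gamma\qquad\text{for }\ell\leq\tfrac12.
\end{equation}

Now take $L=\delta^{-M}$ with $M\geq1$. By \eqref{vlower}, for small $\delta$ we have
\[
\log\frac{Lv(y/t_+)}{\ell(z)}\geq\log(cL)\geq\frac M2\log\frac1\delta\qquad\text{in }\Omega_\delta.
\]
Hence $\psi_+^{(t_+)}$ is defined in $\Omega_\delta$, and it is at least $AW(\frac M2\log\frac1\delta)^\gamma$ there. We fix $M$, independent of $\delta$, so large that this exceeds the bound \eqref{roughlog} at $\ell=\delta$. By Lemma \ref{comparison},
\begin{equation}\label{critupper}
u\leq\psi_+^{(t_+)}\quad\text{in }\Omega_\delta,\quad\text{for }L=\delta^{-M}.
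\end{equation}

Let $y\in S$, let $z\in K$ be small, and put $X=\log\frac1{|z|}$ and $\delta=1/X$. Both \eqref{lower} and \eqref{critupper} apply at $(y,z)$. For both choices of $L$, \eqref{vclose} shows that the argument of $\phi_\pm$ is $X+O(\log X)$. By \eqref{phiasym}, both barriers are therefore equal to
\[
\big(1+O(1/X)\big)\,A\,W(z)\,\big(X+O(\log X)\big)^\gamma.
\]
This is the required estimate.
\end{proof}

\subsection{Proof of Theorem \ref{super}}
\begin{proof}
\textbf{Part 1: The upper bound.} Let $v=R^2-|y|^2$, with $R$ so large that $v>\max\{1,\ell\}$ on $\overline\Omega$. Take $L=1$, so that $\tau>0$ in $\Omega$. Since $\alpha>1$, we may fix $s$ with
\[
0<s\leq\frac1{2k},\qquad s(d+1)\leq2k+q-n.
\]
Consider $\psi=W\,(2-e^{-s\tau})$. Here $p_2=-sp_1$ and $c\,\ell^s\leq p_1\leq s$. Thus $1+\rho Z>0$, and \eqref{theta1} gives $J\geq p_1/2$. By Lemma \ref{formula}, we have $-D^2\psi>0$ and
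\[
\cR[\psi]\geq c\,W^{n-q-2k}\ell^{s(d+1)}\geq c\,\ell^{\,n-q-2k+s(d+1)}\geq c\quad\text{in }\Omega.
\]
In the second step we used $W\leq C\ell$ and $n-q-2k<0$. A large multiple of $\psi$ is therefore a supersolution, and Lemma \ref{comparison} gives $u\leq CW$.

\textbf{Part 2: The limit.} By concavity, $u(y,\epsilon z)/\epsilon$ is nondecreasing as $\epsilon$ decreases. Its limit $T(y,z)$ is positive, and it is finite by Part 1. Given $y,y'\in F$, write $y=\mu y'+(1-\mu)y''$ with $y''\in F$ and $0<\mu<1$. Concavity gives $u(y,\epsilon z)\geq\mu\,u(y',\epsilon z/\mu)$. Hence $T(y,z)\geq T(y',z)$, and equality follows by symmetry.

\textbf{Part 3: Dependence on the rest of the polytope.} Let $u_R$ be the solution in the polytope $F\times K_R$. By uniqueness,
\begin{equation}\label{scaling}
u_R(y,z)=R^\alpha u_1(y,z/R).
\end{equation}
These polytopes have the same face $F$ and the same cone $K$, but the corresponding limits are $T_R=R^{\alpha-1}T_1$.
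\end{proof}

\subsection{Proof of Theorem \ref{liouville}}
\begin{proof}
Let $u$ be a solution in $F\times K$. If $\alpha\leq1$, Lemma \ref{comparison} gives $u\geq\psi_-$ in $U_L$ for every $L$. We let $L\to\infty$. For $\alpha=1$ we get $u=\infty$, which is impossible. For $\alpha<1$ we get $u\geq\Phi$, and $\Phi$ is a solution by Proposition \ref{powerbarrier}.

Assume that $\alpha<1$ and that $u$ has sublinear growth. Given $\epsilon>0$, we have $u\leq\epsilon\ell$ on $\partial(F\times K_R)$ for all large $R$. By Lemma \ref{comparison}, $u^\nu\leq\Phi^\nu+(\epsilon\ell)^\nu$ in $F\times K$. Letting $\epsilon\to0$ gives $u=\Phi$.

If $\alpha>1$, let $u_R$ be the solution in $F\times K_R$. For $R>1$ and $z\in K_1$, comparison, \eqref{scaling} and concavity give $u(y,z)\geq u_R(y,z)\geq R^{\alpha-1}u_1(y,z)$. This is impossible for large $R$.
\end{proof}

\appendix
\section{Results from the Literature}\label{known}
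The proofs rely on the following two statements.

\begin{lemma}[The Dirichlet and eigenvalue problems]\label{existence}
Let $G\subset\R^p$ be a bounded convex domain, $p\geq1$.
\begin{itemize}
\item For every $m<p$, there is a unique positive concave $w\in C^\infty(G)\cap C(\overline G)$ with $\det(-D^2w)=w^m$ in $G$ and $w=0$ on $\partial G$.
\item There is a unique $\lambda(G)>0$ for which $\det(-D^2w)=\lambda(G)w^p$ has a positive concave solution $w\in C^\infty(G)\cap C(\overline G)$ vanishing on $\partial G$.
\end{itemize}
\end{lemma}
For existence, see \cite{CY,Le22} when $m\leq0$ and \cite{Tso,Le18} when $0<m<p$. Uniqueness also follows from Lemma \ref{comparison}. The eigenvalue problem was solved in \cite{Li} for smooth uniformly convex domains; see \cite{Le18} for the general case. For $p=1$ both statements are elementary.

\begin{lemma}[The canonical potential of a cone]\label{canonical}
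Let $K\subset\R^k$ be a proper cone. There is a unique smooth function $\mathcal F$ on $K$ with $D^2\mathcal F>0$ such that
\[
\det D^2\mathcal F=e^{2\mathcal F}\quad\text{in }K,\qquad\mathcal F\to+\infty\quad\text{at }\partial K.
\]
It satisfies $\mathcal F(tz)=\mathcal F(z)-k\log t$, and it is a self-concordant barrier. In particular, if $z\in K$ and $D^2\mathcal F(z)[\xi,\xi]<1$, then $z+\xi\in K$.
\end{lemma}
Existence rests on \cite{CY}. The statement in this form, including self-concordance, is proved in \cite{Hi} and \cite{Fox}. The last sentence is the Dikin ellipsoid property of self-concordant barriers \cite[Theorem 2.1.1]{NN}.

The function in \eqref{Wdef} is $W=e^{-\mathcal F/k}$. If $\ell$ is linear and positive on $K$, then $\ell(z\pm\xi)>0$ whenever $D^2\mathcal F(z)[\xi,\xi]<1$. Therefore
\begin{equation}\label{dikin}
\Big(\frac{d\ell}{\ell}\Big)^2\leq D^2\mathcal F=k\,D^2(-\log W).
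\end{equation}

\section{Generalization of Theorems \ref{sub} and \ref{crit}}\label{general}
The leading terms stay the same if the domain is only asymptotically conical along the face, and if the equation holds only near the face. Let $\Omega$ be a bounded convex domain. We call $F$ a \emph{conical face} with cone $K$ if, in suitable coordinates,
\begin{itemize}
\item $\overline\Omega\cap\{z=0\}=\overline F\times\{0\}$, where $F\ni0$ is a convex domain in $\R^d$;
\item $K=\{z:(0,\epsilon z)\in\Omega\text{ for some }\epsilon>0\}$ is a proper cone, and $\Omega\subset\R^d\times K$.
\end{itemize}
Examples are the faces of a polytope, any $(n-1)$-dimensional face of a convex domain, and the vertex of a circular cone.

\begin{theorem}
Let $F$ be a conical face with $\alpha\leq1$, and let $\delta_0>0$. Let $u\in C^2(\Omega_{\delta_0})\cap C(\overline{\Omega_{\delta_0}})$ be positive and concave, with
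\[
\det(-D^2u)=u^q\quad\text{in }\Omega_{\delta_0},\qquad u=0\quad\text{on }\partial\Omega\cap\{\ell<\delta_0\}.
\]
Put $\Psi=\Phi$ if $\alpha<1$, and $\Psi=AW(\log\frac1{|z|})^\gamma$ if $\alpha=1$. Then
\[
\lim_{\epsilon\to0^+}\frac{u(y,\epsilon z)}{\Psi(y,\epsilon z)}=1
\]
locally uniformly for $(y,z)\in F\times K$.
\end{theorem}
\begin{proof}
Fix a compact subset of $F\times K$. All limits below are uniform on it.

\textbf{Step 1: The upper limit.} Let $t>1$. By compactness, there is $\delta<\delta_0$ such that $y/t$ stays in a compact subset of $F$ on $\overline{\Omega_\delta}$. Let $\psi=\Phi^{(t)}$ if $\alpha<1$. If $\alpha=1$, let $\psi=\psi_+^{(t)}$, with $L$ so large that its domain contains $\Omega_\delta$. Lemma \ref{comparison}, with $l=\delta^{-1}(\max u)\,\ell$, gives $u^\nu\leq\psi^\nu+l^\nu$ in $\Omega_\delta$. At the points $(y,\epsilon z)$, as $\epsilon\to0$, we have $l/\Psi\to0$, while $\psi/\Psi$ tends to a limit of the form $1+O(t-1)$. Letting $t\to1$ gives $\limsup u/\Psi\leq1$.

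\textbf{Step 2: The lower limit.} Fix $z_0\in K$. For small $\eta>0$, put $Bz=z+\eta\,\ell(z)z_0$ and $K'=BK$. Then $\overline{K'}\setminus\{0\}\subset K$. By the uniqueness in Lemma \ref{canonical}, the function \eqref{Wdef} of the cone $K'$ is
\[
W'(z)=(\det B)^{1/k}\,W(B^{-1}z).
\]
It converges to $W$ locally uniformly in $K$ as $\eta\to0$.

The open sets $\{z:(0,rz)\in\Omega\}$ increase to $K$ as $r\to0$. By compactness, $\{0\}\times K'_r\subset\Omega$ for some $r\in(0,\delta_0)$. For $0<t<1$, convexity then gives $tF\times K'_{(1-t)r}\subset\Omega_{\delta_0}$. Thus, for small $L$, the subsolution $\psi_-^{(t)}$ built from the cone $K'$ has its domain in $\Omega_{\delta_0}$. It lies below $u$ by Lemma \ref{comparison}. Hence
\[
\liminf_{\epsilon\to0^+}\frac{u(y,\epsilon z)}{\Psi(y,\epsilon z)}\geq\big(1-O(1-t)\big)\Big(\frac{W'(z)}{W(z)}\Big)^\alpha.
\]
Letting $t\to1$ and $\eta\to0$ completes the proof.
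\end{proof}

\begin{thebibliography}{99}
\bibitem{ADPZ} K. Astala, E. Duse, I. Prause and X. Zhong, \emph{Dimer models and conformal structures}, arXiv:2004.02599.
\bibitem{BH} Y. Benoist and D. Hulin, \emph{Cubic differentials and finite volume convex projective surfaces}, Geom. Topol. 17 (2013), 595--620.
\bibitem{Ca90} L. Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of Math. 131 (1990), 129--134.
\bibitem{Ca93} L. Caffarelli, \emph{A note on the degeneracy of convex solutions to Monge--Amp\`ere equation}, Comm. Partial Differential Equations 18 (1993), 1213--1217.
\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations I. Monge--Amp\`ere equation}, Comm. Pure Appl. Math. 37 (1984), 369--402.
\bibitem{CaY} L. Caffarelli and Y. Yuan, \emph{Singular solutions to Monge--Amp\`ere equation}, Anal. Theory Appl. 38 (2022), 121--127.
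\bibitem{Cal} E. Calabi, \emph{Complete affine hyperspheres I}, Symposia Mathematica X, Academic Press, 1972, 19--38.
\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{On the regularity of the Monge--Amp\`ere equation $\det(\partial^2u/\partial x_i\partial x_j)=F(x,u)$}, Comm. Pure Appl. Math. 30 (1977), 41--68.
\bibitem{Fox} D. J. F. Fox, \emph{A Schwarz lemma for K\"ahler affine metrics and the canonical potential of a proper convex cone}, Ann. Mat. Pura Appl. 194 (2015), 1--42.
\bibitem{Gu} C. Gu, \emph{Uniqueness and sharp boundary estimates for degenerate Monge--Amp\`ere equations with singular measures}, arXiv:2609.27341.
\bibitem{Hi} R. Hildebrand, \emph{Canonical barriers on convex cones}, Math. Oper. Res. 39 (2014), 841--850.
\bibitem{HZ} Y. Huang and C. Zhang, \emph{Optimal H\"older convergence of a class of singular steady states to the Bahouri--Chemin patch}, arXiv:2311.11112.
\bibitem{KOS} R. Kenyon, A. Okounkov and S. Sheffield, \emph{Dimers and amoebae}, Ann. of Math. 163 (2006), 1019--1056.
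\bibitem{LM} A. C. Lazer and P. J. McKenna, \emph{On singular boundary value problems for the Monge--Amp\`ere operator}, J. Math. Anal. Appl. 197 (1996), 341--362.
\bibitem{Le18} N. Q. Le, \emph{The eigenvalue problem for the Monge--Amp\`ere operator on general bounded convex domains}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 18 (2018), 1519--1559.
\bibitem{Le22} N. Q. Le, \emph{Optimal boundary regularity for some singular Monge--Amp\`ere equations on bounded convex domains}, Discrete Contin. Dyn. Syst. 42 (2022), 2199--2214.
\bibitem{Le23} N. Q. Le, \emph{Remarks on sharp boundary estimates for singular and degenerate Monge--Amp\`ere equations}, Commun. Pure Appl. Anal. 22 (2023), 1701--1720.
\bibitem{Le25} N. Q. Le, \emph{Global Lipschitz and Sobolev estimates for the Monge--Amp\`ere eigenfunctions of general bounded convex domains}, preprint, 2025.
\bibitem{LS} N. Q. Le and O. Savin, \emph{Schauder estimates for degenerate Monge--Amp\`ere equations and smoothness of the eigenfunctions}, Invent. Math. 207 (2017), 389--423.
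\bibitem{Li} P.-L. Lions, \emph{Two remarks on Monge--Amp\`ere equations}, Ann. Mat. Pura Appl. 142 (1985), 263--275.
\bibitem{LN} C. Loewner and L. Nirenberg, \emph{Partial differential equations invariant under conformal or projective transformations}, Contributions to Analysis, Academic Press, 1974, 245--272.
\bibitem{NN} Y. Nesterov and A. Nemirovskii, \emph{Interior-Point Polynomial Algorithms in Convex Programming}, SIAM, 1994.
\bibitem{Nie} X. Nie, \emph{(In)finiteness of slopes for Monge--Amp\`ere equations at flat boundary pieces}, arXiv:2610.12165.
\bibitem{Tso} K. Tso, \emph{On a real Monge--Amp\`ere functional}, Invent. Math. 101 (1990), 425--448.
\end{thebibliography}
\end{document}
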